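\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\subjclass{20F05, 20B15}
\title[Invariable generation beyond soluble groups]{Invariable generation with elements\\ of prime-power order beyond soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
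Detomi and Lucchini proved that if a finite soluble group is invariably generated by elements of pairwise coprime orders, then it is invariably generated by their prime-power components. We prove this, with no assumption on the orders, for every finite group whose non-abelian composition factors are among $\psl(2,7)$, $\psl(2,8)$, $\psl(2,17)$, $\Sz(8)$ and $\Sz(32)$. This list is best possible. For any other non-abelian simple group $S$ we construct a finite group, with $S$ as its only non-abelian composition factor, that is invariably generated by elements of coprime orders but not by elements of coprime prime-power orders.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a finite group $G$ \emph{invariably generates} $G$ if it still generates $G$ when each of its elements is replaced by an arbitrary conjugate \cite{dixon,kls}. As in \cite{dl}, such a set is a \emph{CIG-set} if its elements have pairwise coprime orders, and a \emph{PCIG-set} if moreover these orders are prime-powers. The group is called CIG or PCIG if it has a set of the corresponding kind. For a set of primes $\pi$ we write $g=g_\pi g_{\pi'}$ for the decomposition of $g$ into its $\pi$-part and its $\pi'$-part, and we put
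$$X^*=\{x_p \mid x\in X,\ p \text{ a prime dividing } |x|\}.$$

Detomi and Lucchini \cite[Theorem 1]{dl} proved that if $G$ is soluble and $X$ is a CIG-set of $G$, then $X^*$ invariably generates $G$. Thus a soluble CIG group is PCIG. They also gave an example, with a composition factor $\alt(7)$, of a CIG group that is not PCIG \cite[Proposition 6]{dl}. The generation of CIG groups was studied in \cite{dlr}, and the methods of \cite{dl} were developed, mostly for soluble groups, by Garzoni and Lucchini \cite{gl}.

We remove the coprimality assumption and determine exactly which composition factors can be allowed. Let
$$\mathcal S=\{\psl(2,7),\ \psl(2,8),\ \psl(2,17),\ \Sz(8),\ \Sz(32)\}.$$

\begin{thm}\label{main}
Let $G$ be a finite group whose non-abelian composition factors belong to $\mathcal S$. If $X$ is any invariable generating set of $G$, then $X^*$ invariably generates $G$. In particular, $G$ is CIG if and only if it is PCIG.
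\end{thm}

No group can be added to $\mathcal S$, even if only the last assertion is required.

\begin{thm}\label{sharp}
Let $S$ be a finite non-abelian simple group not in $\mathcal S$. There exists a finite CIG group that is not PCIG and whose non-abelian composition factors are all isomorphic to $S$.
\end{thm}

Theorem \ref{main} is deduced from a result that also gives information when other composition factors are present.

\begin{thm}\label{pi}
Let $G$ be a finite group and $\pi$ a set of primes. Assume that, for every non-abelian simple section $S\notin\mathcal S$ of $G$, each element of $\aut(S)$ is a $\pi$-element or a $\pi'$-element. If $X$ invariably generates $G$, then so does $\{x_\pi,x_{\pi'}\mid x\in X\}$.
\end{thm}

The proof in \cite{dl} relies on crowns. We use instead the well-known fact that $X$ invariably generates $G$ if and only if, for every maximal subgroup $M$, some element of $X$ has no fixed point on the cosets of $M$. For soluble groups only affine actions occur, and these are easy to handle (Lemma \ref{affine}). The work lies in the actions of diagonal type, which are also the source of most of the examples needed for Theorem \ref{sharp}.

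A set $X$ such that $X^*$ fails to generate invariably is not yet enough for Theorem \ref{sharp}, since the group might have a PCIG-set unrelated to $X$. The next result overcomes this difficulty. Applied to the trivial group, it says again that soluble CIG groups are PCIG.

\begin{thm}\label{ext}
The following are equivalent for a finite group $H$.
\begin{enumerate}
\item For every CIG-set $X$ of $H$, the set $X^*$ invariably generates $H$.
\item Every finite CIG group having a soluble normal subgroup with quotient isomorphic to $H$ is PCIG.
\end{enumerate}
\end{thm}

Theorems \ref{main} and \ref{pi} are proved in Section \ref{Primitive}. In Section \ref{Coprime} we show how to pass from arbitrary invariable generating sets to CIG-sets, and we prove Theorem \ref{ext}. Section \ref{Simple} contains the proof of Theorem \ref{sharp}, which uses the classification of the finite simple groups. Section \ref{Further} records two consequences and a question.

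\section{Fixed points in primitive groups}\label{Primitive}

Groups are finite, except for a free product and its subgroups in the proof of Proposition \ref{rigid}. Let $\pi$ be a set of primes. We call a permutation group \emph{$\pi$-tame} if each element $g$ such that both $g_\pi$ and $g_{\pi'}$ have fixed points has itself a fixed point. We call a non-abelian simple group $S$ \emph{$\pi$-admissible} if $S\in\mathcal S$ or each element of $\aut(S)$ is a $\pi$-element or a $\pi'$-element. Both notions are symmetric in $\pi$ and $\pi'$.

\begin{lemma}\label{affine}
A group of affine transformations of a finite vector space is $\pi$-tame for every $\pi$.
\end{lemma}

\begin{proof}
We may assume that the characteristic belongs to $\pi$. If $g_\pi$ has fixed points, they form an affine subspace invariant under $g_{\pi'}$. An orbit of $\langle g_{\pi'}\rangle$ on this subspace has length prime to the characteristic, and its barycentre is fixed by $g$.
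\end{proof}

\noindent{\bf Notation:} We identify a non-abelian simple group $S$ with its group of inner automorphisms, and we regard the elements of $\out(S)$ as cosets. For $a,b\in\aut(S)$ we write $a\sim b$ if $a$ and $b$ are conjugate by an element of $S$.

\begin{lemma}\label{adm}
Let $S$ be $\pi$-admissible and let $\omega$ be a $\pi$-element of $\out(S)$.
\begin{enumerate}
\item Each element of $S$ or of $\out(S)$ is a $\pi$-element or a $\pi'$-element.
\item If $a,b\in\omega$ and $a_{\pi'}\sim b_{\pi'}\neq1$, then $a\sim b$.
\item If $y\in S$ is a $\pi'$-element and some non-trivial power of $y$ commutes with an element of $\omega$, then $y$ commutes with a $\pi$-element of $\omega$.
\item Every almost simple primitive group with socle $S$ is $\pi$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\aut(S)$. For $S\in\mathcal S$ we take the following information from \cite{atlas}. The index $f=|A:S|$ is prime, all the elements of $S$ have prime-power order, and cyclic subgroups of $S$ of the same order are conjugate. The table lists the orders of the non-trivial elements of $S$, the element orders of $A$ that are not prime-powers, and the maximal subgroups $M\neq S$ of $A$.
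{\small
$$\begin{array}{l|c|l|l|l}
S&f&\text{orders in }S&\text{in }A&M\\ \hline
\psl(2,7)&2&2,4,3,7&6&7{:}6,\ D_{12},\ D_{16}\\
\psl(2,8)&3&2,3,9,7&6&2^3{:}7{:}3,\ 9{:}6,\ 7{:}6\\
\psl(2,17)&2&2,4,8,3,9,17&6,18&17{:}16,\ D_{32},\ D_{36}\\
\Sz(8)&3&2,4,5,7,13&6,12,15&2^{3+3}{:}7{:}3,\ 13{:}12,\ (5{:}4)\times3,\ 7{:}6\\
\Sz(32)&5&2,4,5,25,31,41&10,20&2^{5+5}{:}31{:}5,\ 41{:}20,\ 25{:}20,\ 31{:}10
\end{array}$$}

Part (1) is now clear. In (2) we may assume $a_{\pi'}=b_{\pi'}=y$. Then $y\in S$, and $C=C_S(y)$ is a $\pi'$-group by (1). The elements $a_\pi,b_\pi$ lie in $\omega$ and centralize $y$, so $a_\pi C=b_\pi C$. The complements $\langle a_\pi\rangle$ and $\langle b_\pi\rangle$ of $C$ in $C\langle a_\pi\rangle$ are conjugate under $C$ by the Schur--Zassenhaus theorem. Hence so are $a_\pi$ and $b_\pi$, and therefore $a$ and $b$.

Suppose $S\notin\mathcal S$. Then (4) is trivial. In (3), a $\pi$-element of $\omega$ commutes with a non-trivial $\pi'$-element, so it is the identity, and (3) follows.

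Suppose $S\in\mathcal S$. An element $g\in A$ not of prime-power order has order $fm$, where $m$ is a power of a prime $r\neq f$. Since $C_S(g_r)$ is an $r$-group, $\langle g_f\rangle$ is a Sylow $f$-subgroup of $C_A(g_r)$. So the cyclic subgroups of $A$ of order $fm$ are all conjugate.

In (3) we may assume $\omega\neq1$. Then $y$ is an $r$-element for a prime $r\ne f$, and $A$ has an element of order $fr$. By the table it has one of order $f|y|$. Thus $y$ commutes with an element of order $f$ outside $S$, and a power of this element lies in $\omega$.

For (4), observe that if $fm$ occurs in the fourth column and one of the corresponding subgroups $M$ has an element of order $m$, then $M$ has an element of order $fm$. (The Borel subgroups in characteristic $2$ contain the product of the group of field automorphisms with a Sylow $2$-subgroup of $\ssl(2,2)$ or $\Sz(2)$. The other cases are evident.) So if $|g|=fm$ and $g_r$ is conjugate into $M$, then $g$ is conjugate into $M$.
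\end{proof}

Let $P\leq\sym(I)$ and let $B=S^I$. For $g=(a_i)_{i\in I}\tau\in\aut(S)\wr P$ we write $g(i)=a_i$, so that $(gh)(i)=g(i)h(i^\tau)$. Let $\ell_i$ be the length of the cycle of $\tau$ through $i$. If $h\in gB$, we have the standard criterion
\begin{equation}\label{conj}
g \text{ and } h \text{ are $B$-conjugate}\iff g^{\ell_i}(i)\sim h^{\ell_i}(i)\text{ for every } i\in I.
\end{equation}
Indeed $h=g^b$ means that $h(j)=b(j)^{-1}g(j)b(j^\tau)$ for all $j$. Once $b(i)\in S$ is chosen, $\ell_i-1$ of these equations determine the other entries of $b$ on the cycle through $i$, and these lie in $S$. The remaining equation says that $b(i)$ conjugates $g^{\ell_i}(i)$ to $h^{\ell_i}(i)$.

\begin{lemma}\label{diagonal}
Let $D=\{(a,\dots,a)\tau\mid a\in\aut(S),\ \tau\in P\}$ and $W=BD$. If $S$ is $\pi$-admissible and $P$ is $\pi$-tame on $I$, then $W$ is $\pi$-tame on the cosets of $D$.
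\end{lemma}

\begin{proof}
An element of $W$ has a fixed point if and only if it is $B$-conjugate to an element of $D$. Let $g\in W$ have image $\tau$ in $P$. The entries of $g$ lie in a single coset $\omega\in\out(S)$, and by Lemma \ref{adm}(1) and symmetry we may assume that $\omega$ is a $\pi$-element. Suppose that $g_\pi$ and $g_{\pi'}$ are $B$-conjugate to $(\alpha,\dots,\alpha)\tau_\pi$ and $(\beta,\dots,\beta)\tau_{\pi'}$ respectively. Then $\alpha\in\omega$ is a $\pi$-element and $\beta\in S$ is a $\pi'$-element. The map $h\mapsto h(i)$ is a homomorphism on the stabilizer of $i$. So, whenever $\tau^n$ fixes $i$,
\begin{equation}\label{parts}
g^n(i)\in\omega^n,\qquad g^n(i)_\pi\sim\alpha^n,\qquad g^n(i)_{\pi'}\sim\beta^n.
\end{equation}
By \eqref{conj} it suffices to find $a\in\omega$ with $g^{\ell_i}(i)\sim a^{\ell_i}$ for all $i$.

If $\beta^{\ell_i}=1$ for all $i$, we take $a=\alpha$. Otherwise fix $j$ with $\beta^{\ell_j}\neq1$. The element $g(j)\in\omega$ conjugates $g^{\ell_j}(j)$ to $g^{\ell_j}(j^\tau)$. By \eqref{parts}, applied to $j$ and $j^\tau$, it fixes the $S$-class of $\beta^{\ell_j}$. Hence $\beta^{\ell_j}$ commutes with an element of $\omega$. By Lemma \ref{adm}(3), $\beta$ commutes with a $\pi$-element $\gamma\in\omega$. We claim that $a=\gamma\beta$ has the required property.

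Let $i\in I$. If $\beta^{\ell_i}\ne1$, then $g^{\ell_i}(i)\sim a^{\ell_i}$ by \eqref{parts} and Lemma \ref{adm}(2). If $\beta^{\ell_i}=1$, we have to prove that $\alpha^{\ell_i}\sim\gamma^{\ell_i}$. Let $n$ be the product of the $\pi$-part of $\ell_i$ and the $\pi'$-part of $\ell_j$. Then $\beta^n\ne1$, $\tau_\pi^n$ fixes $i$, and $\tau_{\pi'}^n$ fixes $j$. As $P$ is $\pi$-tame, $\tau^n$ fixes some $k\in I$. By \eqref{parts} and Lemma \ref{adm}(2) we have $g^n(k)\sim a^n$, and taking $\pi$-parts gives $\alpha^n\sim\gamma^n$. Since $n$ and $\ell_i$ have the same $\pi$-part, there is an integer $e$ with $ne\equiv\ell_i$ modulo $|\alpha||\gamma|$. Raising to the $e$-th power we get $\alpha^{\ell_i}\sim\gamma^{\ell_i}$.
\end{proof}

\begin{prop}\label{tame}
A primitive group $G$ whose non-abelian simple sections are all $\pi$-admissible is $\pi$-tame.
\end{prop}

\begin{proof}
We use induction on the degree, noting that the hypothesis passes to sections. By the O'Nan--Scott theorem \cite{lps}, $G$ is affine, almost simple or of simple diagonal type, or else it is a subgroup of $\sym(\Delta)\wr\sym(n)$ in product action on $\Delta^n$ with $n\geq2$. (The last case includes the twisted wreath type, with $\Delta$ a simple factor of the socle.) The first two cases are covered by Lemmas \ref{affine} and \ref{adm}(4).

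In the simple diagonal case $B\le G\leq W$, with the notation of Lemma \ref{diagonal}, where $P$ is the group induced by $G$ on the simple factors of $B$. This group is trivial or is primitive of smaller degree. So it is $\pi$-tame, and Lemma \ref{diagonal} applies.

In the last case let $K_i\leq\sym(\Delta)$ be the group induced on the $i$-th coordinate by the stabilizer of $i$ in $G$. It is primitive, since the $G$-translates of a non-trivial $K_i$-invariant partition would produce a non-trivial $G$-invariant partition of $\Delta^n$. By induction $K_i$ is $\pi$-tame. Suppose that $g_\pi$ and $g_{\pi'}$ have fixed points, and let $\ell$ be the length of the cycle of $g$ on the coordinates that contains $i$. The permutation $c_i\in K_i$ induced by $g^\ell$ has $\pi$-part and $\pi'$-part induced by $g_\pi^\ell$ and $g_{\pi'}^\ell$. Hence $c_i$ fixes some $\delta_i\in\Delta$. Choosing one $i$ in each cycle and transporting $\delta_i$ along the cycle by $g$, we obtain a fixed point of $g$.
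\end{proof}

\begin{proof}[Proof of Theorem \ref{pi}]
Let $M$ be a maximal subgroup of $G$. Some $x\in X$ has no fixed point on the cosets of $M$. By Proposition \ref{tame}, the same is true of $x_\pi$ or of $x_{\pi'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The proper subgroups of the groups in $\mathcal S$ are soluble \cite{atlas}. A simple section of $G$ is a section of a composition factor, so every non-abelian simple section of $G$ belongs to $\mathcal S$. Now apply Theorem \ref{pi} with $\pi=\{p\}$, for each prime divisor $p$ of $|G|$ in turn. Finally, if the elements of $X$ have pairwise coprime orders, so do those of $X^*$.
\end{proof}

\section{CIG groups that are not PCIG}\label{Coprime}

We will use twice the following remark.

\begin{lemma}\label{minimal}
Any elements $e_1,\dots,e_d$ of a group $E$ have conjugates $l_1,\dots,l_d$ that invariably generate the subgroup $\langle l_1,\dots,l_d\rangle$.
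\end{lemma}

\begin{proof}
Choose the conjugates so that this subgroup has least possible order.
\end{proof}

The next proposition explains why coprimality makes no difference to the list $\mathcal S$.

\begin{prop}\label{coprime}
Suppose that $X$ invariably generates $K$ and $X^*$ does not. Then there is a group $H$ with a CIG-set $Y$ such that $Y^*$ does not invariably generate $H$, and such that every non-abelian composition factor of $H$ is a composition factor of $K$.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that $K$ is a primitive group on a set $\Delta$, with $|\Delta|>1$, and that every element of $X^*$ has a fixed point. Then $K$ does not have prime order, so it is not nilpotent. The last term $A$ of its lower central series is therefore transitive on $\Delta$.

Let $x_1,\dots,x_m$ be a list of the elements of $X$ in which each occurs twice, and choose a prime $r>\max\{|K|,2^{m+1}\}$. Consider $K\wr\langle c\rangle$ in product action on $\Delta^r$, where $c$ permutes cyclically the coordinates, indexed by $\mathbb Z/r\mathbb Z$. Define $g\in K^r$ by $g(2^a)=x_a$ for $1\leq a\leq m$, the other entries being trivial. By Lemma \ref{minimal}, suitable conjugates $h_1$ of $g$ and $h_2$ of $c$ form a CIG-set $Y$ of $H=\langle h_1,h_2\rangle$. Every element of $Y^*$ has a fixed point on $\Delta^r$. To see that $Y^*$ does not invariably generate $H$, it is thus enough to prove that $H$ is transitive.

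Let $U=H\cap K^r$ and $U_j=\{u\in U\mid u(j)=1\}$. Conjugating $h_1$ by powers of $h_2$ we find, for each $e\in\mathbb Z/r\mathbb Z$, an element $u_e\in U$ such that $u_e(i)$ is conjugate in $K$ to $g(i+e)$ for all $i$. Fix $i\neq j$. For $e=2^a-i$, the entry $u_e(i)$ is conjugate to $x_a$, while $u_e(j)=1$ unless $j-i\equiv2^b-2^a$ for some $b\in\{1,\dots,m\}$. The differences $2^b-2^a$ with $a\ne b$ are distinct modulo $r$, so this exception occurs for at most one $a$. Hence the $i$-th projection of $U_j$ contains a conjugate of every element of $X$, and is equal to $K$.

The iterated commutator of the $r-1$ subgroups $U_j$, $j\neq i$, lies in the $i$-th factor of $K^r$ and contains its copy of $A$. Thus $A^r\leq H$, and $H$ is transitive. Finally $U$ is a subdirect power of $K$ and $H/U$ is cyclic, which gives the assertion on composition factors.
\end{proof}

We recall the lifting criterion of Detomi and Lucchini.

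\begin{prop}[{\cite[Proposition 9]{dl}}]\label{lift}
Let $K$ act faithfully and irreducibly on an elementary abelian $p$-group $V$, with $\mathrm H^1(K,V)=0$. Let $k_1,\dots,k_d$ be invariable generators of $K$ of pairwise coprime orders, where $k_2,\dots,k_d$ are $p'$-elements, and let $v\in V^u$. Then $k_1v,k_2,\dots,k_d$ invariably generate $V^u\rtimes K$ if and only if the $u$ entries of $v$ are linearly independent over $\End_K(V)$ modulo $[k_1,V]$.
\end{prop}

The first step of the following construction is a variant of Gasch\"utz's extension by a relation module. The second develops the idea behind \cite[Proposition 6]{dl}.

\begin{prop}\label{rigid}
Let $\{h_1,\dots,h_d\}$ be a CIG-set of a group $H\ne1$. There are a CIG group $G$ and an epimorphism $G\to H$ with soluble kernel that maps every element of every PCIG-set of $G$ to a conjugate of a power of some $h_i$.
\end{prop}

\begin{proof}
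Let $m=\max_i|h_i|$ and $n=|H|^m$. Let $R$ be the kernel of the natural map from the free product $\Gamma=\langle h_1\rangle*\dots*\langle h_d\rangle$ onto $H$. The group $E=\Gamma/R'R^n$ is finite, since $R$ is finitely generated. We claim:
\begin{itemize}
\item[$(*)$] if $y\in H$ has prime-power order and is not conjugate to a power of any $h_i$, then every preimage of $y$ in $E$ has order greater than $m$.
\end{itemize}
Let $p$ be the prime dividing $|y|$, and let $\Gamma_y$ be the preimage of $\langle y\rangle$ in $\Gamma$. By the Kurosh subgroup theorem, $\Gamma_y$ is the free product of a free group and of subgroups of conjugates of the $\langle h_i\rangle$. By the assumption on $y$, the latter subgroups are mapped into $\langle y^p\rangle$. So the map $\Gamma_y\to\langle y\rangle/\langle y^p\rangle\cong\mathbb Z/p\mathbb Z$ lifts to a homomorphism $\theta\colon\Gamma_y\to\mathbb Z$. If $w\in\Gamma$ is a preimage of $y$, then $p\nmid\theta(w)$. If $w^k\in R'R^n$, then $n$ divides $k\theta(w)$, and so $p^m$ divides $k$. This proves $(*)$.

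Apply Lemma \ref{minimal} to the natural images of $h_1,\dots,h_d$ in $E$. We obtain a subgroup $L\leq E$ with a CIG-set $\{l_1,\dots,l_d\}$, where $|l_i|=|h_i|$. As the $h_i$ invariably generate $H$, the group $L$ maps onto $H$, with abelian kernel.

Choose a prime $r\nmid|L|$, let $K=C_r\wr L$ be the regular wreath product, and let $b$ generate one factor of the base group. A subgroup containing conjugates of $l_1,\dots,l_d,b$ maps onto $L$ and contains a factor of the base group. So these elements form a CIG-set of $K$.

For each prime $p$ dividing $|L|$, let $F_p$ be the field of characteristic $p$ generated by a primitive $r$-th root of unity, and let $V_p=F_p^{|L|}$ be the natural monomial $K$-module. It is faithful and irreducible over the prime field, with $\End_K(V_p)=F_p$. Moreover $\mathrm H^1(K,V_p)=0$, because the base group is a normal $p'$-subgroup without non-zero fixed vectors. For $l\in L$,
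\begin{equation}\label{dim}
\dim_{F_p}V_p/[l,V_p]=|L|/|l|.
\end{equation}
Choose an index $i(p)$ such that $p\nmid|l_i|$ for $i\neq i(p)$. Put $u_p=|L|/|l_{i(p)}|$, and take $v_p\in V_p^{u_p}$ whose entries form a basis of $V_p$ modulo $[l_{i(p)},V_p]$. Define
$$G=\Big(\prod_pV_p^{u_p}\Big)\rtimes K,\qquad g_i=l_i\prod_{i(p)=i}v_p.$$
The natural map $G\to H$ has soluble kernel, and $g_1,\dots,g_d,b$ have pairwise coprime orders. By Proposition \ref{lift}, a subgroup containing conjugates of these elements maps onto each $V_p^{u_p}\rtimes K$, so its order is divisible by $|G|$. Thus $G$ is CIG.

Let $Y$ be a PCIG-set of $G$, and let $y\in Y$ be a $p$-element with non-trivial image in $H$. We work in the quotient $V_p^{u_p}\rtimes K$. Replacing the elements of $Y$ by conjugates, we may assume that $y=lv$ with $l\in L$ and $v\in V_p^{u_p}$, and that the other elements, which are $p'$-elements, lie in $K$. Proposition \ref{lift} and \eqref{dim} give $u_p\leq|L|/|l|$, that is, $|l|\leq|l_{i(p)}|\leq m$. The conclusion follows from $(*)$.
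\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Assume (1). Let $X$ be a CIG-set of $G$, let $N$ be a soluble normal subgroup with $G/N\cong H$, and let $M$ be a maximal subgroup of $G$. We need an element of $X^*$ without fixed points on the cosets of $M$. If $N\leq M$, it exists by (1). Otherwise the action is affine. Some $x\in X$ has no fixed point, and repeated use of Lemma \ref{affine} shows that some $x_p$ has none.

Assume (2). We may suppose $H\neq 1$. Let $X$ be a CIG-set of $H$ and let $G$ be given by Proposition \ref{rigid}. Then $G$ has a PCIG-set. Its image invariably generates $H$, and each non-trivial element of this image is conjugate to a power of an element of $X^*$. Hence $X^*$ invariably generates $H$.
\end{proof}

\section{The remaining simple groups}\label{Simple}

We call a non-abelian simple group $S$ \emph{bad} if there is a group $K$, with all non-abelian composition factors isomorphic to $S$, and an invariable generating set $X$ of $K$ such that $X^*$ does not invariably generate $K$. We will show that every $S\notin\mathcal S$ is bad.

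Recall that no proper subgroup of a finite group meets every conjugacy class. We also need two further results. By Scott's lemma \cite{scott}, a subdirect subgroup of $B=S^I$ is a direct product of full diagonal subgroups, whose supports partition $I$. By a theorem of Feit and Seitz \cite[Theorem C]{fs}, an automorphism of $S$ that fixes every conjugacy class is inner.

\begin{lemma}\label{blocks}
Let $S\leq A\leq\aut(S)$ and $P\leq\sym(I)$. Let $\mathcal B$ be a minimal $P$-invariant partition of $I$, among those different from the partition into singletons. Let $D$ consist of the elements of $A\wr P$ whose entries are constant on each block of $\mathcal B$, and let $K=BD$. If $g\in K$ is not $B$-conjugate to an element of $D$, then $D\cup\{g\}$ invariably generates $K$.
\end{lemma}

\begin{proof}
Let $M$ be a proper subgroup of $K$ containing a conjugate of every element of $D$. It suffices to prove that $M$ is conjugate into $D$. The group $MB/B$ meets every class of $K/B$, so $MB=K$. Hence $M$ contains a $B$-conjugate of every element of $D$. In particular:
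\begin{itemize}
\item[$(\dagger)$] for each $J\in\mathcal B$ and $s\in S$, the group $M\cap B$ contains an element whose entries are $S$-conjugate to $s$ on $J$ and trivial outside $J$.
\end{itemize}
So $M\cap B$ is subdirect in $B$. The partition given by Scott's lemma is $P$-invariant, and it refines $\mathcal B$ by $(\dagger)$. Since $B\not\leq M$, it is equal to $\mathcal B$. Thus, for $i,j$ in the same block, there is $\phi\in\aut(S)$ with $b(j)=b(i)^\phi$ for all $b\in M\cap B$. By $(\dagger)$, $\phi$ fixes every class of $S$, so it is inner. Replacing $M$ by a $B$-conjugate, we get $M\cap B=D\cap B$. Then $M\leq N_K(D\cap B)=D\,N_B(D\cap B)=D$.
\end{proof}

\begin{prop}\label{criteria}
The group $S$ is bad in each of the following cases.
\begin{enumerate}
\item There are $x\in\aut(S)$ and $y,z\in C_{\aut(S)}(x)$, of order prime to $|x|$, such that $y$ and $z$ are conjugate under $S$ but not under $C_S(x)$.
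\item There are an involution $t\in S$, an element $x\in C_S(t)$ of odd order and a power $\ell$ of $2$, such that $t$ is an $\ell$-th power in $S$ but not in $C_S(x)$.
\item $S$ is $\alt(5)$, $\alt(6)$ or $\psl(3,4)$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we choose $K$ as in Lemma \ref{blocks}, with $S$ as its only non-abelian composition factor. We then find $g\in K$ that is not $B$-conjugate into $D$, although every $g_p$ is. The set $X=D\cup\{g\}$ shows that $S$ is bad.

(1) Take $I=\{1,2\}$, $P=1$, $\mathcal B=\{I\}$, $A=\langle S,xy\rangle$ and $g=(xy,xz)$. We have $(xy)_p\sim(xz)_p$ for every $p$, while $xy\not\sim xz$.

(2) Note that $\ell\geq2$. Let $I$ be the field of order $2^{\ell/2}$, and let $P=\mathrm{A\Gamma L}(1,2^{\ell/2})$, which is soluble and primitive on $I$. Take $\mathcal B=\{I\}$ and $A=S$. Choose $\lambda\in I$ of absolute trace $1$ and let $\tau\in P$ be the map $\xi\mapsto\xi^2+\lambda$. Then $\tau^{\ell/2}$ is the map $\xi\mapsto\xi+1$, so all the cycles of $\tau$ have length $\ell$.

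Let $h\in B\tau$ have one entry $t$ in each cycle and all other entries trivial, and put $g=h\cdot(x,\dots,x)$. Then $g_2=h$ and $g_{2'}=(x,\dots,x)\in D$. If $t=v^\ell$, then $h$ is $B$-conjugate to $(v,\dots,v)\tau\in D$ by \eqref{conj}. If $g$ were $B$-conjugate into $D$, then \eqref{conj} would give $w\in S$ with $w^\ell=tx^\ell$. But then $w_2\in C_S(x)$ and $w_2^\ell=t$, a contradiction.

(3) Here $S$ has elements $t,y$ of orders $2,3$, but none of order $6$. Moreover $P=\aut(S)$ has a subgroup $Q\cong\sym(5)$; for $\psl(3,4)$, extend $\ssl(2,4)$ by the field automorphism. Let $I$ be the set of cosets in $P$ of a subgroup $\sym(4)$ of $Q$. The cosets contained in $Q$ form a minimal block $J=\{1,\dots,5\}$. Let $\mathcal B$ consist of its translates, and take $A=S$.

Let $\tau\in Q$ act on $J$ as $(1,2)(3,4,5)$. Writing elements of $B$ with support in $J$ as $5$-tuples, put $g=(y,y,t,t,t)\tau$. The two factors commute, so $g_2=(1,1,t,t,t)\tau_2$ and $g_3=(y,y,1,1,1)\tau_3$. By \eqref{conj} these are $B$-conjugate to the elements $(t,t,t,t,t)\tau_2$ and $(y,y,y,y,y)\tau_3$ of $D$. If $g$ were $B$-conjugate into $D$, there would be $w\in S$ with $w^2\sim y^2$ and $w^3\sim t$, and $w$ would have order $6$.
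\end{proof}

In what follows, conditions (1) and (2) are those of Proposition \ref{criteria}.

\begin{lemma}\label{spor}
The simple alternating groups, the sporadic groups and the Tits group are bad.
\end{lemma}

\begin{proof}
For $S=\alt(n)$ we may assume $n\geq7$. The involution $t=(1,2)(3,4)$ is the square of $(1,3,2,4)(5,6)$. Let $x=(5,6,\dots,m)$, where $m\in\{n-1,n\}$ is odd. A $2$-element of $C_S(x)$ is an even permutation moving at most five points, so it does not have order $4$. Thus (2) holds.

For the other groups we use \cite{atlas}. In each group of the following table the centralizer of every involution has order divisible by $r$, there is an element $v$ of order $2\ell$, and there is no element of order $2\ell r$.
$$\begin{array}{c|c|l}
2\ell&r&S\\ \hline
8&3&\mathrm{M}_{11},\ \mathrm{M}_{12},\ \mathrm{M}_{22},\ \mathrm{M}_{23},\ \mathrm{M}_{24},\ \mathrm{J}_2,\ \mathrm{J}_3,\ \mathrm{HS},\ \mathrm{McL},\ \mathrm{He},\ \mathrm{HN}\\
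8&5&\mathrm{Suz},\ \mathrm{Co}_3,\ \mathrm{Th}\\
8&7&\mathrm{Ly}\\
16&3&\mathrm{J}_4,\ \mathrm{Co}_1,\ \mathrm{Co}_2,\ \mathrm{Fi}_{22},\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathrm{O'N}\\
16&5&\mathrm{Ru}\\
32&3&\mathbb B,\ \mathbb M
\end{array}$$
So (2) holds with $t=v^\ell$ and $x\in C_S(t)$ of order $r$. The same argument applies to the Tits group: its largest element order is $16$, and its involution centralizers have orders $2^{11}\cdot5$ and $2^9\cdot3$.

Finally let $S=\mathrm J_1$. Its maximal subgroups of order divisible by $11$ are $\psl(2,11)$ and $11{:}10$, and they have no element of order $15$. So two elements of orders $11$ and $15$ form an invariable generating set $X$. Every element of $X^*$ is conjugate into $\psl(2,11)$, whose index $266$ is prime to $3\cdot5\cdot11$.
\end{proof}

\begin{lemma}\label{small}
If $S\notin\mathcal S$ is one of the simple groups $\psl(2,q)$, $\Sz(q)$, ${}^2G_2(q)$, or $\Symp(4,q)$ with $q$ even, then $S$ is bad.
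\end{lemma}

\begin{proof}
By \cite[Theorem 16]{suzuki}, the non-abelian simple groups in which every element has prime-power order are the members of $\mathcal S$ and the three groups in Proposition \ref{criteria}(3). So in the first two families we may assume that $S$ has an element not of prime-power order. Then there is a cyclic maximal torus $T$ of $\pgl(2,q)$, or of $\Sz(q)$, of the form $\langle x\rangle\times\langle y\rangle$, with $|x|$ and $|y|$ coprime and greater than $2$. We have $C_S(x)\leq T$, and $T$ is inverted by an element of $S$. So (1) holds with $z=y^{-1}$.

In ${}^2G_2(q)$, $q\geq27$, all involutions are conjugate, and an element $x$ of odd order $(q+1)/4$ has centralizer $\langle x\rangle\times C_2\times C_2$ \cite{ward}. So (1) holds with two distinct involutions $y,z\in C_S(x)$.

Let $S=\Symp(4,q)$ with $q\geq4$ even. Take $g_1\in\Symp(2,q)\times\Symp(2,q)$ of order $q^2-1$. Take $g_2$ of the same order in the subgroup $\GL(2,q)$ fixing two complementary totally isotropic subspaces. Only $g_1$ has eigenvalues in $\mathbb F_q$, so $\langle g_1\rangle$ and $\langle g_2\rangle$ are not conjugate. By \cite[Table 8.14]{bhr}, a maximal subgroup of $S$ has one of the forms
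$$q^3{:}\GL(2,q),\quad \ssl(2,q)\wr C_2,\quad \ssl(2,q^2){:}2,\quad \Symp(4,q_0),\quad \Sz(q),$$
where $q$ is a proper power of $q_0$. Each of the first three has a single class of cyclic subgroups of order $q^2-1$, and the last two have none. Hence $X=\{g_1,g_2\}$ invariably generates $S$. Every element of $X^*$ is conjugate into $\ssl(2,q)\wr C_2$, whose index $q^2(q^2+1)/2$ is prime to $q^2-1$.
\end{proof}

All the other groups of Lie type satisfy (2). We write $\ssl^\epsilon(n,q)$ for $\ssl(n,q)$ if $\epsilon=1$ and for $\SU(n,q)$ if $\epsilon=-1$, and similarly $\GL^\epsilon(n,q)$. When convenient we write $S=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a Steinberg endomorphism.

We recall two standard facts. If $s$ lies in a maximal torus $\mathbf T$, then $C_{\mathbf G}(s)^\circ$ is reductive, its roots are the roots $\gamma$ with $\gamma(s)=1$, and the exponent of $C_{\mathbf G}(s)/C_{\mathbf G}(s)^\circ$ divides $|s|$ \cite[Chapter 14]{mt}. An $F$-stable connected reductive group has regular unipotent elements fixed by $F$, and any of its semisimple elements commuting with a regular unipotent element is central \cite[Section 5.1]{carter}.

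\begin{lemma}\label{odd}
A simple group $S$ of Lie type in odd characteristic, other than $\psl(2,q)$ and ${}^2G_2(q)'$, satisfies {\rm(2)}.
\end{lemma}

\begin{proof}
Suppose first that $S=L/Z(L)$, where $L=\ssl^\epsilon(n,q)$ with $n\geq3$ or $L=\Symp(n,q)$ with $n\geq4$. Put $e=q-\epsilon$ or $e=2$ respectively, and let $\ell$ be the $2$-part of $e$. Write the natural module as $U\oplus U'$ with $\dim U=2$, the sum being orthogonal if there is a form. Let $t=(-1_U)\oplus1_{U'}$. This is an $\ell$-th power in $L$. Indeed in the symplectic case it is a square in $\Symp(2,q)$. In the other cases it is the involution of a cyclic subgroup of order $q^2-1$ in $\GL^\epsilon(2,q)\leq\ssl^\epsilon(3,q)$, and $2\ell$ divides $q^2-1$.

Let $x\in L$ be unipotent, with a single Jordan block on each of $U$ and $U'$. Suppose that, modulo scalars, $w\in L$ commutes with $x$ and $w^\ell=t$. Then $w$ commutes with $x$ in $L$, because $x$ is unipotent. It also preserves $U$ and $U'$, the eigenspaces of $w^\ell$. Hence $w$ has a single eigenvalue $a$ on $U$ and a single eigenvalue $b$ on $U'$, and $a^e=b^e=1$. So $(a/b)^\ell$ has odd order, whereas $(a/b)^\ell=-1$. This contradiction proves (2) for the images of $t$ and $x$.

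In the remaining cases $\mathbf G$ has type $B_n$ ($n\geq3$), $D_n$ ($n\geq4$) or exceptional type. Take an $F$-stable maximal torus in an $F$-stable Borel subgroup. The highest root $\alpha$ is orthogonal to all the simple roots but one, say $\beta$. The root $\beta$ is long and has coefficient $2$ in $\alpha$. Both $\alpha$ and $\beta$ are fixed by the diagram symmetry associated with $F$, and they span a subsystem $A_2$. Thus the involution $t=\alpha^\vee(-1)$ lies in a subgroup $\ssl(3,q)$ or $\psl(3,q)$ of $S$. It is a fourth power there, since $8$ divides $q^2-1$.

Let $\mathbf C=C_{\mathbf G}(t)$. An element $z\in Z(\mathbf C^\circ)$ lies in the kernel of $\alpha$ and of all the simple roots other than $\beta$. So $\beta(z)^2=1$, and $z^2=1$ because $\mathbf G$ is adjoint. Let $x\in S$ be a regular unipotent element of $\mathbf C^\circ$. If $w\in C_S(x)$ and $w^4=t$, then $w\in\mathbf C$, so $w^2\in\mathbf C^\circ$. As $w^2$ is semisimple and commutes with $x$, it lies in $Z(\mathbf C^\circ)$. This gives $w^4=1$, a contradiction.
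\end{proof}

\begin{lemma}\label{even}
Let $S$ be a simple group of Lie type in characteristic $2$, other than $\psl(2,q)$, $\Sz(q)$, $\Symp(4,q)'$, $\psl(3,2)$, $\psl(3,4)$, $G_2(2)'$ and ${}^2F_4(2)'$. Then $S$ satisfies {\rm(2)} with $\ell=2$.
\end{lemma}

\begin{proof}
We use repeatedly that $\GL(2,k)$ and $\pgl(2,k)$ have no element of order $4$ when $k$ has characteristic $2$.

\emph{Linear and unitary groups.} There is $x\in\ssl^\epsilon(n,q)$ of odd order with an eigenspace $U$ of dimension exactly $2$, non-degenerate if $\epsilon=-1$. For $n=3$ take $\diag(s,s,s^{-2})$, with $s$ of order $q-\epsilon>3$. For $n\geq4$ take the identity on $U$, and on a complement take a direct sum of elements of order $q+1$ in $\ssl^\epsilon(2,q)$ and generators of tori of order $q^2+\epsilon q+1$ in $\ssl^\epsilon(3,q)$. None of these has eigenvalue $1$. A transvection $t\in\ssl^\epsilon(U)$ commutes with $x$ and is a square in $\ssl^\epsilon(3,q)$. Since the centre has odd order, a square root of the image of $t$ centralizing the image of $x$ would lift to a $2$-element $w$ with $w^2=t$ and $[w,x]=1$. Then $w$ would induce an element of order $4$ on $U$, which is impossible.

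\emph{Symplectic groups of dimension at least $6$ and orthogonal groups of dimension at least $8$.} These contain natural subgroups $\Omega^+(4,q)\leq\Omega^+(6,q)$, which we identify with $\ssl(2,q)\times\ssl(2,q)\leq\ssl(4,q)$. Let $t$ be an involution in the first factor, and let $x$ have order $q+1$ in the second. Then $t$ is a square in $\ssl(4,q)$. If $V$ is the natural module of $S$, then $x$ makes the $4$-dimensional space $U=[V,x]$ into a $2$-dimensional space over $\mathbb F_{q^2}$. The group $C_S(x)$ acts $\mathbb F_{q^2}$-linearly on $U$, and $t$ acts non-trivially. So $t$ is not a square in $C_S(x)$.

\emph{The groups ${}^2F_4(q)$, $q\geq8$.} The centralizer of an element of order $3$ is $\SU(3,q)$ \cite{malle}. Choose $x=\diag(s,s,s^{-2})$ and $t$ in this subgroup as above. A power of $x$ generates the centre of $\SU(3,q)$. So $C_S(x)\leq\SU(3,q)$, and the first argument applies.

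\emph{The other exceptional groups.} Let $\alpha_0$ be a long root. We find $x\in S$ of odd order, centralizing a long root subgroup $\ssl(2,q)=\mathbf A^F$, such that, for a suitable maximal torus containing $x$, the roots of $\mathbf A$ are $\pm\alpha_0$ and
\begin{equation}\label{roots}
\gamma(x)\neq1\quad\text{for every root }\gamma\text{ with }\langle\gamma,\alpha_0^\vee\rangle=\pm1.
\end{equation}

In $G_2(q)$, $q\geq4$, consider the subgroup $\ssl(2,q)\times\ssl(2,q)$ and take $x$ of order $q+1$ in the short root factor. Then $x=\alpha_1^\vee(\zeta)$, where $\alpha_1$ is a short root orthogonal to $\alpha_0$ and $|\zeta|=q+1$. For $\gamma$ as in \eqref{roots} we have $\gamma(x)\in\{\zeta^{\pm1},\zeta^{\pm3}\}$, as required.

Each of ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ contains a subsystem subgroup ${}^3D_4(q)$ corresponding to long roots \cite{lss}, and hence its subgroup $\ssl(2,q)\times\ssl(2,q^3)$. Take $x$ of order $q^3+1$ in the second factor. Then
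$$x=\alpha_1^\vee(\zeta)\,\alpha_2^\vee(\zeta^q)\,\alpha_3^\vee(\zeta^{q^2}),$$
where $|\zeta|=q^3+1$ and $\alpha_0,\dots,\alpha_3$ are mutually orthogonal roots of $D_4$. Let $\gamma$ be as in \eqref{roots} and put $n_i=\langle\gamma,\alpha_i^\vee\rangle\in\{0,\pm1\}$. Since $\frac12\sum_{i=0}^3\alpha_i^\vee$ is a coroot, $n_1+n_2+n_3$ is odd. Thus $0<|n_1+n_2q+n_3q^2|<q^3+1$, which proves \eqref{roots}.

By \eqref{roots}, $\mathbf A$ is a simple factor of $C_{\mathbf G}(x)^\circ$. An involution $t\in\mathbf A^F$ is a long root element, so it is a square in a subgroup $\ssl(3,q)$ of $G_2(q)\leq S$. Suppose that $t=w^2$ with $w\in C_S(x)$. As $x$ has odd order, $w\in C_{\mathbf G}(x)^\circ$. So $w$ induces on $\mathbf A$ an inner automorphism of order $4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Recall that $\psl(3,2)\cong\psl(2,7)$, $\Symp(4,2)'\cong\alt(6)$, $G_2(2)'\cong\mathrm{PSU}(3,3)$ and ${}^2G_2(3)'\cong\psl(2,8)$. So, by the classification of the finite simple groups, Proposition \ref{criteria} and Lemmas \ref{spor}--\ref{even}, every $S\notin\mathcal S$ is bad. Proposition \ref{coprime} gives a group $H$, with all non-abelian composition factors isomorphic to $S$, that fails the first condition of Theorem \ref{ext}. By that theorem, there is a CIG group that is not PCIG and has a soluble normal subgroup with quotient $H$.
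\end{proof}

\section{Further consequences and a question}\label{Further}

Theorem \ref{pi} limits the failure of Theorem \ref{main} for other composition factors. For example, the proper subgroups of $\alt(5)$ are soluble, and $6$ is the only element order of $\sym(5)$ that is not a prime-power. Taking $\pi=\{p\}$ for each $p\geq5$ in turn, we get:

\begin{cor}
Suppose that the non-abelian composition factors of $G$ belong to $\mathcal S\cup\{\alt(5)\}$. If $X$ invariably generates $G$, then so do the elements $x_{\{2,3\}}$ and $x_p$, for $x\in X$ and $p\geq5$.
\end{cor}

Proposition \ref{tame} can also be read as a statement on cycle lengths.

\begin{cor}
Let $G$ be a primitive group whose non-abelian composition factors belong to $\mathcal S$. For every $g\in G$, the length of a shortest cycle of $g$ divides the lengths of all its cycles.
\end{cor}

\begin{proof}
Let $m$ be the greatest common divisor of the cycle lengths. For every prime $p$, the permutation $g^m$ has a cycle of length prime to $p$, so its $p$-part has a fixed point. By repeated use of Proposition \ref{tame}, $g^m$ has a fixed point. Hence $g$ has a cycle of length $m$.
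\end{proof}

Theorem \ref{sharp} shows that our hypothesis is optimal when all the primes are to be separated. We do not claim that the hypothesis of Theorem \ref{pi} is optimal for a fixed $\pi$. In particular, we leave open the following question.

\begin{question}
Does the conclusion of Theorem \ref{pi} hold for every $\pi$-separable group?
\end{question}

\end{document}
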